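\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{hyp}{Hypothesis}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\mathbf{d}_1}

\title[A short proof of well-posedness for monotone solutions]{A short proof of well-posedness for monotone solutions of mean field games master equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
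We give elementary proofs of Bertucci's results on the uniqueness, stability and existence of monotone solutions of first order master equations on the torus. Uniqueness follows from one explicit minimization, in which completing a square replaces Stegall's variational principle. Existence is proved under weaker assumptions and without using classical solutions of the master equation. The arguments extend to first order equations with common noise.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper gives a simpler proof of the main result of Bertucci \cite{B}. That result says that, in the monotone regime, the master equation of a mean field game (MFG) has a monotone solution, which is unique up to a function that does not depend on the state of the player.

\subsection*{General introduction}
The master equation describes the value $U(t,x,m)$ of a MFG for a player located at $x$, who faces a crowd with distribution $m$ and has a time $t$ left to play \cite{LL,L}. It has a classical solution when the couplings are monotone and smooth in $m$ \cite{CDLL}. Monotone solutions were introduced in \cite{B0} for finite state spaces and in \cite{B} on the torus. They need only be continuous in $m$, and they are defined by an inequality at the points of \emph{strict} minimum of the functions $m\mapsto\langle U(m)-\phi,m-\nu\rangle$. A recent account is in \cite{Bbook}.

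\subsection*{Previous proofs}
To compare two solutions $U$ and $V$, one shows, following Lions \cite{L}, that
\[
W(\mu,\nu)=\langle U(\mu)-V(\nu),\mu-\nu\rangle
\]
is non-negative. A minimum of $W$ need not be strict, so the definition does not apply to it. In \cite{B} this is resolved by a version of Stegall's variational principle. Its proof integrates a cyclically monotone operator and uses the generic differentiability of convex functions on a Sobolev space. The uniqueness proofs for related notions of solution also use a variational principle: Ekeland's for the first order equation in \cite{CS}, and Stegall's in \cite{M}.

Existence is obtained in \cite{B} by approximation. It combines the classical solutions of \cite{CDLL}, an a priori H\"older estimate in $m$, and a stability result which relies again on Stegall's principle. Since mollification may destroy monotonicity, the existence of smooth approximations of the data has to be assumed.

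\subsection*{Main results of the paper}
With the definitions of \cite{B} unchanged, we prove the following. The numbers of the statements of \cite{B} are those of the arXiv version.
\begin{itemize}
\item Uniqueness, Theorems 3.1 and 3.4 of \cite{B}, in Theorems \ref{thm:stat} and \ref{thm:time}.
\item Stability, Propositions 3.2 and 3.5 of \cite{B}, in Proposition \ref{prop:stab}.
\item Existence, Theorem 4.1 of \cite{B}, in Theorem \ref{thm:exist}. We drop the approximation assumption, the H\"older continuity of the data in $m$ and the strict convexity of the Hamiltonian.
\end{itemize}

For the first two items, we \emph{subtract} from the function to be minimized a small positive definite quadratic form. After completing the square, any minimum of the result is a strict minimum for an explicit admissible test function. For the third, we define $U$ by the MFG system. The identity which gives the uniqueness of monotone solutions also gives uniqueness for this system. Continuity of $U$ then follows by compactness, and the required inequality is a derivative along a characteristic. Nothing is differentiated with respect to $m$. The only outside tools are Schauder's fixed point theorem, the maximum principle, the smoothing bounds for the heat semigroup, and It\^o's formula for equations with Lipschitz drift.

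As a complement, we recover Theorems 5.1 to 5.4 of \cite{B} on first order equations with common noise. The last of these is obtained without differentiability in $m$ or strong monotonicity of the data.

Several ingredients are borrowed. Identity \eqref{LL} and the fixed point construction of equilibria are due to Lasry and Lions \cite{LL}. The use of $W$ and the doubling of the time variable follow \cite{L,B0,B}. Our penalization is a functional form of the old observation that farthest points are exposed \cite{S,Lau}, which we have not seen used for master equations. Quadratic forms in the Fourier coefficients of measures appear, with the opposite sign and a large weight, in \cite{SY}. Verification along the MFG system was used by Cardaliaguet and Souganidis \cite{CS} for their own notion of solution, without idiosyncratic noise and under strong monotonicity.

\subsection*{Structure of the paper}
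Sections \ref{sec:not} and \ref{sec:model} contain the notation and the definitions. The main result is proved in Section \ref{sec:uniq} (uniqueness and stability) and Section \ref{sec:exist} (existence). Section \ref{sec:noise}, which is not needed for it, treats common noise. Section \ref{sec:concl} states what is left aside.

\section{Notation}\label{sec:not}
\begin{itemize}
\item $\cM$ is the space of finite signed measures on $\T^d=\R^d/\mathbb Z^d$, and $\langle\phi,\rho\rangle=\int\phi\,d\rho$. The set $\cP\subset\cM$ of probability measures is compact for the $1$-Wasserstein distance $\dd$.
\item $\|\cdot\|_a$ is the norm of $\cC^a=\cC^a(\T^d)$. The operators $\nabla$ and $\Delta$ act on $x$, and $U(t,m)$ stands for $U(t,\cdot,m)$.
\item A map $f:\cP\to\cC^0$ is monotone if $\langle f(\mu)-f(\nu),\mu-\nu\rangle\ge0$ on $\cP^2$.
\item $\cB$ is the set of continuous functions $U$ on $\T^d\times\cP$ for which $U(m)$ is bounded in $\cC^2$. Similarly, $\cB_t$ is the set of continuous functions on $[0,\infty)\times\T^d\times\cP$ for which $U(t,m)$ is bounded in $\cC^2$ when $t$ is bounded.
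\item With $G(x)=\sum_{k\in\mathbb Z^d}e^{-|k|^2}e^{2i\pi k\cdot x}$, which is smooth and even, we set
\[
Q(\rho)=\langle G\star\rho,\rho\rangle=\sum_{k\in\mathbb Z^d}e^{-|k|^2}|\hat\rho(k)|^2,\qquad\rho\in\cM .
\]
Thus $Q(\rho)>0$ if $\rho\neq0$, and $Q$ is weakly continuous on bounded sets.
\end{itemize}

\section{Main model and preliminaries}\label{sec:model}

\subsection{Master equations and monotone solutions}
For $\sigma\ge0$, the time dependent master equation is
\begin{equation}\label{me}
\begin{aligned}
&\partial_tU-\sigma\Delta U+H(x,\nabla U)-\Big\langle\frac{\delta U}{\delta m},\sigma\Delta m+\operatorname{div}\big(D_pH(\cdot,\nabla U)m\big)\Big\rangle=f(x,m),\\
&U(0,x,m)=U_0(x,m).
\end{aligned}
\end{equation}
In the \emph{stationary equation}, $\partial_tU$ is replaced by $rU$ with $r>0$, and there is no initial condition.

\begin{hyp}\label{h1}
The functions $H$ and $D_pH$ are continuous, $H$ is convex in $p$, and $f$ and $U_0$ are monotone.
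\end{hyp}

For $u,\phi\in\cC^2$, $\mu\in\cP$ and $\nu\in\cM$, set
\begin{equation}\label{defA}
\begin{aligned}
A(u,\mu;\phi,\nu)={}&\langle-\sigma\Delta u+H(\cdot,\nabla u)-f(\mu),\mu-\nu\rangle\\
&+\langle\sigma\Delta(u-\phi)-D_pH(\cdot,\nabla u)\cdot\nabla(u-\phi),\mu\rangle .
\end{aligned}
\end{equation}
In this notation, Definitions 3.1 and 3.2 of \cite{B} read as follows.

\begin{Def}\label{def}
A function $U\in\cB$ is a monotone solution of the stationary equation if, for all $\phi\in\cC^2$ and $\nu\in\cM$, every point $\mu_0$ of strict minimum of $\mu\mapsto\langle U(\mu)-\phi,\mu-\nu\rangle$ on $\cP$ satisfies
\begin{equation}\label{ineqs}
r\langle U(\mu_0),\mu_0-\nu\rangle+A(U(\mu_0),\mu_0;\phi,\nu)\ge0 .
\end{equation}
A function $U\in\cB_t$ is a monotone solution of \eqref{me} if $U(0)=U_0$ and if, for all $\phi\in\cC^2$, $\nu\in\cM$, $T>0$ and smooth $\vartheta$, every point $(t_0,\mu_0)$ of strict minimum of $(t,\mu)\mapsto\langle U(t,\mu)-\phi,\mu-\nu\rangle-\vartheta(t)$ on $[0,T]\times\cP$ with $t_0>0$ satisfies
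\begin{equation}\label{ineqt}
\vartheta'(t_0)+A(U(t_0,\mu_0),\mu_0;\phi,\nu)\ge0 .
\end{equation}
\end{Def}

\subsection{Two classical facts}
Omitting $x$, let $E(p,q)=H(q)-H(p)-D_pH(p)\cdot(q-p)$. For $u,v\in\cC^2$ and $\mu,\nu\in\cP$, let
\[
\cD(u,\mu;v,\nu)=\langle f(\mu)-f(\nu),\mu-\nu\rangle+\langle E(\nabla u,\nabla v),\mu\rangle+\langle E(\nabla v,\nabla u),\nu\rangle .
\]
Under Hypothesis \ref{h1} the three terms are non-negative. When we add two copies of \eqref{defA}, the Laplacians cancel and we get the Lasry--Lions identity
\begin{equation}\label{LL}
A(u,\mu;v,\nu)+A(v,\nu;u,\mu)=-\cD(u,\mu;v,\nu)\le0 .
\end{equation}
The second fact is Minty's argument, in the form used in \cite{L,B,CS}.

\begin{Lemma}\label{minty}
Let $U$ and $V$ be continuous on $\T^d\times\cP$, with $\langle U(\mu)-V(\nu),\mu-\nu\rangle\ge0$ on $\cP^2$. Then $U-V$ does not depend on $x$.
\end{Lemma}
\begin{proof}
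Take $\mu=(1-h)m+h\delta_x$ and $\nu=m$, divide by $h$ and let $h\downarrow0$. This gives $(U-V)(x,m)\ge\langle(U-V)(m),m\rangle$. Exchanging $\mu$ and $\nu$ gives the opposite inequality.
\end{proof}

\section{Uniqueness and stability of monotone solutions}\label{sec:uniq}

\subsection{A concave penalization}

\begin{Lemma}\label{key}
Let $U$ be a monotone solution of either equation, and let $\eps>0$. Subtract $\eps Q(\mu-\nu)$ from the function which is minimized in Definition \ref{def}. Then at every point of minimum, strict or not (with $t_0>0$ in the time dependent case), inequality \eqref{ineqs}, respectively \eqref{ineqt}, holds with right hand side $-C\eps$. The constant $C$ depends only on $d$, $\sigma$, the total variation of $\nu$ and a bound on $D_pH(\cdot,\nabla U)$ (for $t\le T$).
\end{Lemma}
\begin{proof}
Adding $\eps Q(\mu-\mu_0)$, and also $(t-t_0)^2$ in the time dependent case, makes the minimum strict. With $\psi=2\eps\,G\star(\mu_0-\nu)$, we have
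\begin{equation}\label{square}
-\eps Q(\mu-\nu)+\eps Q(\mu-\mu_0)=-\langle\psi,\mu-\nu\rangle+\eps Q(\mu_0-\nu).
\end{equation}
The last term is constant, so Definition \ref{def} applies with the test functions $\phi+\psi$ and $\vartheta(t)-(t-t_0)^2$. The derivative of the latter at $t_0$ is $\vartheta'(t_0)$. Replacing $\phi+\psi$ by $\phi$ changes $A$ by $\langle\sigma\Delta\psi-D_pH(\cdot,\nabla U)\cdot\nabla\psi,\mu_0\rangle$, which is $O(\eps)$ because $G$ is smooth.
\end{proof}

\subsection{The stationary case}

\begin{Theorem}\label{thm:stat}
Assume Hypothesis \ref{h1}, and let $U$ and $V$ be monotone solutions of the stationary equation. Then $U-V$ is a function of $m$ alone, and $U$ is monotone.
\end{Theorem}
\begin{proof}
Let $W(\mu,\nu)=\langle U(\mu)-V(\nu),\mu-\nu\rangle$, and let $(\mu_0,\nu_0)$ minimize the continuous function $W(\mu,\nu)-\eps Q(\mu-\nu)$ on $\cP^2$. Apply Lemma \ref{key} to $U$ with the test pair $(V(\nu_0),\nu_0)$, and to $V$ with the test pair $(U(\mu_0),\mu_0)$. By \eqref{LL}, the sum of the two inequalities gives $rW(\mu_0,\nu_0)\ge-2C\eps$. Hence, on $\cP^2$,
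\[
W\ge W(\mu_0,\nu_0)-\eps Q(\mu_0-\nu_0)\ge-\big(2C/r+4G(0)\big)\eps .
\]
Thus $W\ge0$. Lemma \ref{minty} gives the first claim, and the choice $V=U$ gives the second.
\end{proof}

\subsection{The time dependent case}

\begin{Theorem}\label{thm:time}
Assume Hypothesis \ref{h1}, and let $U$ and $V$ be monotone solutions of \eqref{me}. Then $U-V$ is a function of $(t,m)$ alone, and $U(t)$ is monotone for every $t\ge0$.
\end{Theorem}
\begin{proof}
Fix $T$. Let $C$ be a constant of Lemma \ref{key} valid for $U$, $V$ and all $\nu\in\cP$, and let $\gamma>C$. With $W(t,s,\mu,\nu)=\langle U(t,\mu)-V(s,\nu),\mu-\nu\rangle$, let $(t_0,s_0,\mu_0,\nu_0)$ minimize
\begin{equation}\label{Psi}
\Psi_\eps=W(t,s,\mu,\nu)-\eps Q(\mu-\nu)+\frac{(t-s)^2}{\eps}+\gamma\eps(t+s)
\end{equation}
on $[0,T]^2\times\cP^2$. Set $u=U(t_0,\mu_0)$ and $v=V(s_0,\nu_0)$. If $t_0$ and $s_0$ were both positive, Lemma \ref{key} would give
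\begin{align*}
-2(t_0-s_0)/\eps-\gamma\eps+A(u,\mu_0;v,\nu_0)&\ge-C\eps,\\
2(t_0-s_0)/\eps-\gamma\eps+A(v,\nu_0;u,\mu_0)&\ge-C\eps,
\end{align*}
and the sum would contradict \eqref{LL}. So $t_0s_0=0$.

Since $\min\Psi_\eps\le\Psi_\eps(0,0,\mu,\mu)=0$, we also have $(t_0-s_0)^2=O(\eps)$. Hence $t_0$ and $s_0$ tend to $0$ with $\eps$. As $W$ is uniformly continuous and $U_0$ is monotone,
\[
W(t,t,\mu,\nu)=\lim_{\eps\to0}\Psi_\eps(t,t,\mu,\nu)\ge\liminf_{\eps\to0}\min\Psi_\eps\ge\min_{\cP^2}W(0,0,\cdot,\cdot)\ge0 .
\]
We conclude as in the stationary case.
\end{proof}

The same lemma gives stability.

\begin{Prop}\label{prop:stab}
Let $U_n$ be monotone solutions of \eqref{me} for data $H_n,f_n$. Assume that the continuous functions $H_n$, $D_pH_n$, $f_n$ converge locally uniformly to $H$, $D_pH$, $f$. Assume also that $U_n(t,m)\to U(t,m)$ in $\cC^2$, locally uniformly in $(t,m)$, and that $U$ is continuous with values in $\cC^2$. Then $U$ is a monotone solution for the data $H$, $f$, $U(0)$. The same holds for the stationary equation.
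\end{Prop}
\begin{proof}
Let $(t_0,\mu_0)$ be a point of strict minimum as in Definition \ref{def}. Let $(t_n,\mu_n)$ minimize $\langle U_n(t,\mu)-\phi,\mu-\nu\rangle-\vartheta(t)-Q(\mu-\nu)/n$. By compactness and uniform convergence, $(t_n,\mu_n)\to(t_0,\mu_0)$. Apply Lemma \ref{key}, whose constant is bounded in $n$, and let $n\to\infty$. In the stationary case, omit $t$.
\end{proof}

\section{Existence of monotone solutions}\label{sec:exist}

\begin{hyp}\label{h2}
We have $\sigma>0$ and $U_0\in\cB$. The functions $H$ and $D_pH$ are locally Lipschitz, and $|H(x,p)|\le C(1+|p|^2)$. The function $f$ is continuous on $\T^d\times\cP$, and $\sup_m\|f(m)\|_\alpha<\infty$ for some $\alpha\in(0,1)$.
\end{hyp}

This holds in Theorem 4.1 of \cite{B}. There $\sigma>0$, $H$ is smooth as in \cite{CDLL} with $0<D^2_{pp}H\le C\,\mathrm{Id}$, and $f$ and $U_0$ are H\"older continuous from $\cP$ to $\cC^{1+\alpha}$ and $\cC^{2+\alpha}$ respectively.

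We start from a standard fact on parabolic equations, which we prove for completeness. The gradient bound uses the doubling argument of Kruzhkov and of Ishii and Lions \cite{IL}. The case $\lambda>0$ is only needed in Section \ref{sec:noise}.

\begin{Lemma}\label{HJ}
Assume Hypothesis \ref{h2} and fix $\lambda\ge0$. Let $\|u_0\|_2\le R$, and let $g$ be continuous on $[0,T]\times\T^d$ with $\|g(s)\|_\alpha\le R$. Then
\[
\partial_su+\lambda u-\sigma\Delta u+H(x,\nabla u)=g,\qquad u(0)=u_0,
\]
has a unique solution $u\in\cC^{1,2}([0,T]\times\T^d)$, and $\|u(s)\|_2\le C(T,R)$. For two sets of data,
\begin{equation}\label{comp}
\|u(t)-\tilde u(t)\|_0\le\|u_0-\tilde u_0\|_0+\int_0^t\|g(s)-\tilde g(s)\|_0\,ds .
\end{equation}
\end{Lemma}
\begin{proof}
The maximum principle gives \eqref{comp}, hence uniqueness. For existence, replace $H(x,p)$ by $H(x,\pi_Np)$, where $\pi_N$ is the projection on the ball of radius $N$. The heat semigroup $P_s=e^{s\sigma\Delta}$ satisfies $\|P_s\phi\|_b\le Cs^{-(b-a)/2}\|\phi\|_a$ for $0\le a\le b\le2$ and $s\le T$. Therefore
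\[
u(t)=P_tu_0+\int_0^tP_{t-s}F(s)\,ds,\qquad F=g-\lambda u-H(\cdot,\pi_N\nabla u),
\]
is solved by contraction in $\cC([0,T];\cC^1)$, with an exponential weight in time. Since $F$ is bounded, $u$ is bounded in $\cC^{1+\alpha}$. So $F$ is bounded in $\cC^\alpha$, and continuous in time with values in $\cC^{\alpha/2}$. It follows that $u\in\cC([0,T];\cC^2)$, with a bound depending on $T,R,N$, and that $u$ is a classical solution.

It remains to bound $\nabla u$ independently of $N$. The maximum principle gives $|u|\le M$, so that $|\partial_su-\sigma\Delta u|\le M'(1+|\nabla u|^2)$, with $M$ and $M'$ independent of $N$. Set $k=2M'/\sigma$, $\ell=1/(2k)$ and $h(z)=k^{-1}\log(1+z/\eta)$, where $\eta\in(0,\ell]$ is so small that $h(\ell)\ge2M+R\ell$. On $[0,\ell]$ we have $h'\ge1$, $h''=-kh'^2$ and, by concavity, $h(z)\ge Rz$.

View $u$ as periodic on $\R^d$, and suppose that $u(s,x)-u(s,y)-h(|x-y|)$ has a positive maximum on $\{0\le s\le T,\ |x-y|\le\ell\}$. At a point of maximum, $s>0$ and $0<|x-y|<\ell$, and both gradients of $u$ have norm $h'$. Let $e=(x-y)/|x-y|$. The second variations in the directions $(e,-e)$ and $(e',e')$, $e'\perp e$, give $\Delta u(s,x)-\Delta u(s,y)\le4h''$. Thus
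\[
0\le\partial_su(s,x)-\partial_su(s,y)\le-4\sigma kh'^2+2M'(1+h'^2)<0,
\]
which is absurd. Hence $|\nabla u|\le h'(0)$, and we take $N=h'(0)$.
\end{proof}

We write the MFG system in terms of the remaining time $s$. A \emph{characteristic from} $(t,\mu)$ is a pair $u\in\cC^{1,2}([0,t]\times\T^d)$, $m\in\cC([0,t];\cP)$ such that
\begin{equation}\label{ch1}
\partial_su-\sigma\Delta u+H(x,\nabla u)=f(m(s)),\qquad u(0)=U_0(m(0)),
\end{equation}
and such that $m(s)$ is the law of $X_{t-s}$, where
\begin{equation}\label{ch2}
dX_\tau=-D_pH\big(X_\tau,\nabla u(t-\tau,X_\tau)\big)d\tau+\sqrt{2\sigma}\,dB_\tau,\qquad X_0\sim\mu .
\end{equation}
Here $B$ is a Brownian motion, and the drift is Lipschitz in $x$. For $w\in\cC^{1,2}$, It\^o's formula reads $\frac{d}{ds}\langle w,m\rangle=\langle\partial_sw-\sigma\Delta w+D_pH(\cdot,\nabla u)\cdot\nabla w,m\rangle$. Hence, for fixed $\phi\in\cC^2$ and $\nu\in\cM$, and for any second characteristic $(v,n)$ on $[0,t]$,
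\begin{align}
\frac{d}{ds}\langle u-\phi,m-\nu\rangle&=-A(u,m;\phi,\nu),\label{d1}\\
\frac{d}{ds}\langle u-v,m-n\rangle&=\cD(u,m;v,n).\label{d2}
\end{align}

\begin{Prop}\label{prop:char}
Under Hypotheses \ref{h1} and \ref{h2}, there is exactly one characteristic $(u,m)$ from each $(t,\mu)$. The function $U(t,\mu):=u(t)$ belongs to $\cB_t$.
\end{Prop}
\begin{proof}
Let $(u,m)$ and $(v,n)$ be characteristics from $(t,\mu)$. The function $\langle u-v,m-n\rangle$ is non-negative at $s=0$, non-decreasing by \eqref{d2}, and zero at $s=t$. So $\cD$ vanishes, and $E(\nabla u,\nabla v)=0$ holds $m(s)$-almost everywhere, for every $s$. A zero of the non-negative function $E(p,\cdot)$ is a critical point, so $E(p,q)=0$ implies $D_pH(p)=D_pH(q)$. Therefore $X$ also solves \eqref{ch2} with $v$ in place of $u$. This gives $m=n$, and then $u=v$.

Now fix $T$. For $m\in\cC([0,T];\cP)$, let $u^m$ solve \eqref{ch1} on $[0,T]$. By Lemma \ref{HJ}, $u^m(s)$ is bounded in $\cC^2$ uniformly in $m$, and $m\mapsto u^m$ is continuous for the uniform norm. By interpolation, so is $m\mapsto\nabla u^m$. For $t\le T$, let $\Phi(t,\mu,m)$ be the path $s\mapsto\operatorname{Law}(X_{(t-s)^+})$, where $X$ solves \eqref{ch2} with $u=u^m$.

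The drifts are uniformly bounded and uniformly Lipschitz in $x$. So $\Phi$ is jointly continuous, by Gronwall's lemma, and takes its values in a compact convex set of the form
\[
\big\{m:\ \dd(m(s),m(s'))\le C|s-s'|^{1/2}\text{ for all }s,s'\in[0,T]\big\}.
\]
The fixed points of $\Phi(t,\mu,\cdot)$ are exactly the paths $m$ of the characteristics from $(t,\mu)$, extended by $\mu$ on $[t,T]$. One exists by Schauder's theorem. Since it is unique and lies in a fixed compact set, it depends continuously on $(t,\mu)$. Hence so does $U(t,\mu)=u^m(t)$, in the uniform norm.
\end{proof}

\begin{Theorem}\label{thm:exist}
Under Hypotheses \ref{h1} and \ref{h2}, this function $U$ is a monotone solution of \eqref{me}. Every other monotone solution is of the form $U+c(t,m)$.
\end{Theorem}
\begin{proof}
Clearly $U(0)=U_0$. Let $(t_0,\mu_0)$ be as in Definition \ref{def}, and let $(u,m)$ be the characteristic from this point. Its restriction to $[0,s]$ is the characteristic from $(s,m(s))$, so $U(s,m(s))=u(s)$. Consequently
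\[
s\mapsto\langle u(s)-\phi,m(s)-\nu\rangle-\vartheta(s)
\]
attains its minimum over $[0,t_0]$ at $t_0$. Its left derivative there is non-positive. By \eqref{d1}, this is \eqref{ineqt}. The last claim is Theorem \ref{thm:time}.
\end{proof}

\begin{Rem}
The function $c$ cannot be removed, so the word ``unique'' in Theorem 4.1 of \cite{B} has to be understood up to $c$. Indeed, take $H=|p|^2/2$, $f=0$, $\sigma=1/(4\pi^2)$, $\zeta(x)=\cos(2\pi x_1)$ and $U_0=\sin(100\langle\zeta,m\rangle)$. Then $U=\sin(100e^{-t}\langle\zeta,m\rangle)$. Let $c\not\equiv0$ be continuous, with $|c|\le1/2$ and with compact support in the non-empty open set
\[
O=\{(t,m):\ 0<t<1,\ \operatorname{Var}_m(\zeta)>2/5,\ |U(t,m)|<1/2\}.
\]
We claim that $U+c$ is a monotone solution. Adding $c$ does not change $A$. Up to a constant, the function to be minimized is $\kappa(U+c)-\langle\phi,m\rangle-\vartheta(t)$, with $\kappa=1-\nu(\T^d)$. So there is nothing to check if $\kappa=0$.

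Let $\kappa\ne0$ and $(t,m)\in O$. On the segment $(1+a(\zeta-\langle\zeta,m\rangle))m$, $|a|\le1/2$, the function $U+c$ takes both values $\pm1$ on each side of $a=0$, whereas $|U+c|<1$ at $a=0$. Hence no point of minimum lies in $O$. Near any other point $c$ vanishes, and the proof above only uses local minimality.
\end{Rem}

\section{First order master equations with common noise}\label{sec:noise}

\subsection{The models and their uniqueness}
Each of Definitions 5.1 to 5.3 of \cite{B} adds to the left hand side of \eqref{ineqt} a term which does not involve $\phi$.

\emph{An additional parameter.} Here $f$, $U_0$, $U$ and $\phi$ also depend on $y\in Y$, Hypothesis \ref{h1} holds for each $y$, and the strict minimum is taken in $(t,\mu,y)$. The additional term is $-\langle LU(t_0,\mu_0,y_0),\mu_0-\nu\rangle$, and there are two cases.
\begin{itemize}
\item $Y=\{1,2\}$ and $Lw(i)=\lambda_i(w(3-i)-w(i))$, with $\lambda_i>0$.
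\item $Y=\T^k$ and $L=b(y)\cdot\nabla_y+\sigma'\Delta_y$, with $\sigma'\ge0$. The $\cC^2$ regularity of $U$ and $\phi$ is then required in $(x,y)$.
\end{itemize}
In both cases $Lw\ge0$ at any point of minimum of $w$.

\emph{Common jumps.} Let $\lambda>0$, and let $K\ge0$ be smooth with $\int K(x,y)\,dx=1$. Set $\cT m=\int K(\cdot,y)\,m(dy)$ and $\cT^*\phi=\int K(x,\cdot)\phi(x)\,dx$. The additional term is
\[
\lambda\langle U(t_0,\mu_0)-\cT^*U(t_0,\cT\mu_0),\mu_0-\nu\rangle .
\]

\begin{Theorem}
Under Hypothesis \ref{h1}, in each of these models, the difference of two monotone solutions does not depend on $x$, and every monotone solution is monotone in $m$.
\end{Theorem}
\begin{proof}
We follow the proof of Theorem \ref{thm:time}. For jumps, the proof of Lemma \ref{key} is unchanged. By minimality in \eqref{Psi}, the two additional terms add up to
\[
\lambda\big(W(t_0,s_0,\mu_0,\nu_0)-W(t_0,s_0,\cT\mu_0,\cT\nu_0)\big)\le\lambda\eps Q(\mu_0-\nu_0)\le4\lambda G(0)\eps .
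\]
It suffices to take $\gamma>C+2\lambda G(0)$.

With a parameter, Lemma \ref{key} holds at every point of minimum such that $\rho_0:=\mu_0-\nu\neq0$. To see this, take a smooth $\chi:Y\to[0,1]$ which equals $1$ at $y_0$ and only there. With $\rho=\mu-\nu$, replace \eqref{square} by
\[
-\eps Q(\rho)+\eps\big[Q(\rho-\chi(y)\rho_0)+(1-\chi(y)^2)Q(\rho_0)\big]=-\langle\chi(y)\psi,\rho\rangle+\eps Q(\rho_0).
\]
The bracket is non-negative and vanishes only at $(\mu_0,y_0)$. So $\phi+\chi\psi$ produces a strict minimum, as before.

Now minimize \eqref{Psi} in $y$ as well, with the same $y$ in $U$ and $V$. If $\mu_0=\nu_0$, then $\min\Psi_\eps\ge0$. Otherwise the lemma applies, the additional terms add up to $-LW\le0$, and again $t_0s_0=0$. Altogether $\liminf_{\eps\to0}\min\Psi_\eps\ge0$, and we conclude as before.
\end{proof}

\subsection{Existence with common jumps}

\begin{Theorem}
Under Hypotheses \ref{h1} and \ref{h2}, the equation with common jumps has a monotone solution.
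\end{Theorem}
\begin{proof}
Let $M=\sup|U_0|+\sup|f|+\sup|H(\cdot,0)|$. Let $\mathcal V$ be the set of continuous functions $V(t,x,m)$ such that $|V|\le M(1+t)$ and each $V(t)$ is monotone, with the topology of locally uniform convergence. For $V\in\mathcal V$, the coupling
\[
f_V(s,m)=f(m)+\lambda\cT^*V(s,\cT m)
\]
is continuous and monotone. For bounded $s$, it is bounded in $\cC^\alpha$ uniformly in $V$.

Repeat Section \ref{sec:exist} with $f_V$ in place of $f$, and with $\lambda u$ added to the left hand side of \eqref{ch1}. Then \eqref{d1} gains the term $-\lambda\langle u,m-\nu\rangle$, and \eqref{d2} becomes
\begin{equation}\label{d3}
\frac{d}{ds}\big(e^{\lambda s}\langle u-v,m-n\rangle\big)=e^{\lambda s}\cD\ge0 .
\end{equation}
Proposition \ref{prop:char} thus yields a function $SV\in\cB_t$. It lies in $\mathcal V$, by \eqref{d3} and the maximum principle. The map $S$ is continuous, as one sees by treating $V$ as one more argument of $\Phi$. By the proof of Theorem \ref{thm:exist}, a fixed point of $S$ is a monotone solution. It remains to obtain compactness.

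Let $\omega$ be a concave non-decreasing modulus of continuity of $f,U_0:\cP\to\cC^0$. Note that $\omega(z)\le(1+z/\delta)\omega(\delta)$ for $z\ge0$ and $\delta>0$. Define
\[
\delta_V(t,\mu,\nu)=\big(\langle V(t,\mu)-V(t,\nu),\mu-\nu\rangle+\dd(\mu,\nu)^2\big)^{1/2}.
\]
We claim that for each $T$ there are $a,k\ge1$ such that the property
\begin{equation}\label{inv}
\|V(t,\mu)-V(t,\nu)\|_0\le ae^{kt}\omega\big(\delta_V(t,\mu,\nu)\big)\quad\text{for all }t\le T,\ \mu,\nu\in\cP,
\end{equation}
passes from $V\in\mathcal V$ to $SV$. The constants below do not depend on $V$, $a$ or $k$.

Let $(u,m)$ and $(v,n)$ be the characteristics from $(t,\mu)$ and $(t,\nu)$, with $\mu\ne\nu$, and let $\delta=\delta_{SV}(t,\mu,\nu)$. Integrating \eqref{d3} gives
\[
\int_0^t\Big(\langle E(\nabla u,\nabla v),m\rangle+\lambda\langle V(s,\cT m)-V(s,\cT n),\cT m-\cT n\rangle\Big)ds\le e^{\lambda T}\delta^2 .
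\]
Since $E(p,\cdot)$ is non-negative and has a locally Lipschitz gradient, we have $|D_pH(p)-D_pH(q)|^2\le CE(p,q)$ for bounded $p,q$. Solve the two equations \eqref{ch2} with the same Brownian motion and optimally coupled initial data. Gronwall's lemma then gives $\dd(m(s),n(s))\le C\delta$. As $\cT$ is Lipschitz for $\dd$, the function $z(s)=\delta_V(s,\cT m(s),\cT n(s))$ satisfies $\int_0^tz^2\le C\delta^2$. By \eqref{comp}, \eqref{inv} and the Cauchy--Schwarz inequality,
\[
\|u(t)-v(t)\|_0\le C\omega(\delta)+\lambda a\,\omega(\delta)\int_0^te^{ks}\Big(1+\frac{z(s)}{\delta}\Big)ds\le C_1\Big(1+\frac{ae^{kt}}{\sqrt k}\Big)\omega(\delta),
\]
with $C_1\ge1$. The claim follows with $a=2C_1$ and $k=4C_1^2$.

Let $\mathcal V'$ be the set of $V\in\mathcal V$ which satisfy \eqref{inv} for every integer $T$. It contains $U_0$, is closed, and is stable under $S$. It is convex, because the right hand side of \eqref{inv} is concave in $V$.

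For bounded times, the functions $U\in S\mathcal V'$ are uniformly Lipschitz in $x$. Thus $\delta_U^2\le C\dd$, and they are equicontinuous in $m$ by \eqref{inv}. They are also equicontinuous in $t$. Indeed, for $s\le t$,
\[
U(t,\mu)-U(s,\mu)=u(t)-u(s)+U(s,m(s))-U(s,\mu),
\]
with $|\partial_su|\le C$ and $\dd(m(s),\mu)\le C\sqrt{t-s}$. So $S\mathcal V'$ is relatively compact, and the Schauder--Tychonoff theorem gives a fixed point.
\end{proof}

\section{Conclusion}\label{sec:concl}
For first order master equations on the torus, the well-posedness of monotone solutions comes down to the three identities \eqref{LL}, \eqref{square} and \eqref{d1}, together with the compactness of $\cP$. The a priori estimates of Propositions 4.1 and 5.1 of \cite{B} are not needed, and we have not reproved them. We have also left aside the variants of Section 3.2 of \cite{B}, which remove the function $c$ under other assumptions, and the second order equations of its Section 6, whose solutions are assumed there to be differentiable in $m$.

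\end{document}
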